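\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{maindefinition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cl}{cl}

\title{Cycles disjoint from subdigraphs of large out-degree in Alon's splitting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a positive integer. Denote by $F(k,1)$ the least $d$ such that
every digraph of minimum out-degree at least $d$ splits into two nonempty
parts, one of minimum out-degree at least $k$ and the other of minimum
out-degree at least $1$. Alon asked whether such a $d$ exists. The best
known bounds are $2k-1\le F(k,1)\le 4k$.

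We prove that $F(k,1)\le 3k+3$. Asymptotically this halves the gap between
the two bounds, but it does not close it.

The proof also works when the required out-degree depends on the vertex,
and it improves the bound for splitting off several cycles.
\end{abstract}

\section*{Introduction}

Our digraphs are finite and nonempty. They have no loops or parallel arcs,
but opposite arcs are allowed. For a vertex $v$ of a digraph $D=(V,E)$ we
write $d^+(v)$ for its out-degree, and $\delta^+(D)$ is the minimum
out-degree of $D$. The subdigraph induced by $X\subseteq V$ is $D[X]$.
Walks, paths and cycles are directed. A closed walk always has positive
length, while other walks may have length zero. A set $X$ is
\emph{acyclic} if $D[X]$ has no cycle.

For positive integers $d_1,\dots,d_r$, let $F(d_1,\dots,d_r)$ be the least
$d$ such that the vertex set of every digraph $D$ with $\delta^+(D)\ge d$
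has a partition into nonempty sets $V_1,\dots,V_r$ with
$\delta^+(D[V_i])\ge d_i$ for all $i$. If there is no such $d$, the value is
$\infty$.

For undirected graphs and two parts, Stiebitz [6] showed that the
corresponding threshold is $d_1+d_2+1$. For digraphs, Thomassen [7] proved
that $F(1,1)=3$. The finiteness of the other values was raised by
Stiebitz [5] and by Alon [1], [2], and in [2] Alon singled out $F(2,1)$.
Christoph, Petrova and Steiner [4] showed that if $F(2,1)$ is finite, then
$F(k,1)$ grows linearly in $k$. Finiteness was established in the recent
preprint [8], which proves
$$\max\{4,\,2k-1\}\le F(k,1)\le 4k\qquad(k\ge2).$$

The problem is to find a cycle that misses some subdigraph of minimum
out-degree $k$. Deleting a shortest cycle is not enough, because that cycle
may be very long, and the vertices that lose many out-neighbors may set off
a cascade of further deletions. In [8] a closed walk is cut into pieces.
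Each piece lies in a set that takes at most $k$ arcs from any vertex outside
it, and three of these sets have to be paid for at each vertex. We show how
to reroute the walk so that only two have to be paid for. The following
notion describes the part that must survive.

\begin{maindefinition}
Let $f$ assign a positive integer to every vertex of $D$. A nonempty set
$R\subseteq V$ is a \emph{core} (with respect to $f$) if every $v\in R$ has
at least $f(v)$ out-neighbors in $R$.
\end{maindefinition}

Our main result improves the bound of [8] for every $k\ge4$.

\begin{theorem}\label{t1}
For every positive integer $k$ we have $F(k,1)\le 3k+3$.
\end{theorem}

Theorem \ref{t1} is the case $f\equiv k$ of the next theorem, which is known
from [8] under the hypothesis $d^+(v)\ge4f(v)$.

\begin{theorem}\label{t2}
Let $D=(V,E)$ be a digraph, and let $f$ be a function from $V$ to the
positive integers with $d^+(v)\ge 3f(v)+3$ for every vertex $v$. Then $V$
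has a partition into nonempty sets $R$ and $B$ such that $R$ is a core and
$\delta^+(D[B])\ge1$.
\end{theorem}

Applying Theorem \ref{t1} repeatedly, each time to the part of large
out-degree, gives the following. The corresponding bound in [8] is $4^rk$.

\begin{corollary}
For all positive integers $k$ and $r$,
$$F(k,\underbrace{1,\dots,1}_{r})\le 3^r\Bigl(k+\frac32\Bigr)-\frac32 .$$
\end{corollary}

\section*{Main theorem proof}

\begin{remark}
We work in the framework of [8]. Closed sets, the decomposition of a closed
walk into few pieces, the forest in Statement \ref{s4}, the choice of arcs
in Statement \ref{s3} and the shortcut in Statement \ref{s5}(b) all come
from that paper. We prove them again, since our thresholds are different.
The new ingredients are the lexicographic choice of the decomposition, the
use of two or three forest paths inside one set, and the rerouting in the
second part.
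\end{remark}

\begin{remark}
We do not determine $F(k,1)$. The coefficient of $k$ is left between $2$
and $3$, and for $k\le3$ we gain nothing over [8]. Unlike [8], we do not
give a polynomial-time algorithm.
\end{remark}

Fix $D$ and $f$ as in Theorem \ref{t2}. We begin with a standard reduction
(see [3], [8]).

\begin{statement}\label{s1}
It suffices to find a cycle and a core that are disjoint. In doing so we may
assume that $D$ is strongly connected.
\end{statement}

\begin{proof}
Suppose that a cycle $C$ misses some core. Let $R$ be a maximal core
disjoint from $C$, and let $B=V\setminus R$. Every vertex of $C$ has an
out-neighbor on $C$. Any other vertex $v\in B$ has fewer than $f(v)$
out-neighbors in $R$, by maximality, so it has one in $B$. This is the
required partition.

A strong component that no arc leaves retains all out-degrees, and its
cycles and cores are cycles and cores of $D$. This gives the second
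assertion.
\end{proof}

From now on $D$ is strongly connected, and we suppose for a contradiction
that
$$\text{every closed walk meets every core.}\eqno(*)$$
In the first part we give a sufficient condition for a closed walk to miss a
core, and we choose an extremal closed walk. In the second part we modify
this walk so that it satisfies the condition (Lemma \ref{l1}).

\section*{The first part.}

\begin{definition}
A set $A\subseteq V$ is \emph{closed} if every $u\notin A$ has at most
$f(u)+1$ out-neighbors in $A$. It is \emph{proper} if $A\ne V$. A vertex
\emph{sees} a set if it has an out-neighbor in that set, whether or not it
belongs to the set itself.
\end{definition}

Starting from a set $S$, repeatedly add any vertex $u$ that has at least
$f(u)+2$ out-neighbors in the current set. The result is closed, and it lies
in every closed set containing $S$. We denote it by $\cl(S)$. The empty set
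and all singletons are proper closed sets.

\begin{statement}\label{s2}
{\rm(a)} Every vertex of $\cl(S)$ has a path to $S$ inside $\cl(S)$.

{\rm(b)} Let $X\ne V$, and suppose that every $u\notin X$ has at most
$f(u)+2$ out-neighbors in $X$. Then $X$ is acyclic. In particular, every
proper closed set is acyclic.
\end{statement}

\begin{proof}
Each vertex added in the construction of $\cl(S)$ has an arc to a vertex
that was already present. This proves (a). In (b) the set $V\setminus X$ is
a core, so by $(*)$ there is no cycle in $X$.
\end{proof}

\begin{definition}
Given sets $X_1,\dots,X_m$, call an arc $uw$ \emph{entering} if
$u\notin X_j$ and $w\in X_j$ for some $j$. A closed walk is
\emph{removable} if its vertices can be covered by acyclic sets
$X_1,\dots,X_m$ so that every $u\in V$ is the tail of at most $2f(u)+3$
entering arcs.
\end{definition}

\begin{statement}\label{s3}
{\rm(a)} A removable closed walk is disjoint from some core.

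{\rm(b)} Suppose that a closed walk is covered by a list of proper closed
sets, and that every vertex of $D$ sees at most two members of the list.
Then the walk is removable.
\end{statement}

\begin{proof}
(a) Every vertex $u$ is the tail of at least $f(u)\ge1$ non-entering arcs,
so there is a cycle made of such arcs. If a vertex of this cycle lay in
$X_j$, then so would its predecessor, and hence the whole cycle. This is
impossible, because $X_j$ is acyclic. Therefore
$R=V\setminus(X_1\cup\dots\cup X_m)$ is nonempty. Every non-entering arc
with its tail in $R$ has its head in $R$. So $R$ is a core.

(b) The sets are acyclic by Statement \ref{s2}(b), and each vertex $u$ is
the tail of at most $2(f(u)+1)$ entering arcs.
\end{proof}

Thus any removable closed walk contradicts $(*)$. To construct one we need
paths that take few arcs from every vertex. The next statement is Lemma 5
of [8], adapted to several paths at once.

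\begin{statement}\label{s4}
Let $Z\subseteq V$ meet every core. Then there are a set
$U\subseteq V\setminus Z$ and, for each $v\in V$, a path $Q_v$ from a vertex
$\rho(v)\in Z$ to $v$ with the following properties. The set
$q(v)=V(Q_v)\setminus\{\rho(v)\}$ is disjoint from $Z$. For any vertices
$v_1,\dots,v_j$, every vertex $w$ outside
$$X=U\cup q(v_1)\cup\dots\cup q(v_j)$$
has at most $f(w)-1+j$ out-neighbors in $X$.
\end{statement}

\begin{proof}
There is no core in $V\setminus Z$. So we can delete the vertices of
$V\setminus Z$ one at a time, each vertex $y$ having at most $f(y)-1$
out-neighbors in what remains of $V\setminus Z$. Define a linear order
$\prec$ on $V$ by listing $Z$ first, and then $V\setminus Z$ in the reverse
order of deletion. Call an arc $uv$ \emph{regular} if $v\in Z$ or
$u\prec v$. Every vertex $u$ is the tail of at most $f(u)-1$ arcs that are
not regular.

Let $W\supseteq Z$ be the set of vertices reachable from $Z$ along regular
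arcs, and let $U=V\setminus W$. No regular arc goes from $W$ to $U$. The
\emph{parent} of $v\in W\setminus Z$ is the $\prec$-first vertex of $W$ with
a regular arc to $v$. It precedes $v$. For $v\in W$, tracing parents until
$Z$ is reached gives a path $Q_v=(p_0,\dots,p_\ell)$ with $p_0\in Z$,
$p_\ell=v$ and $p_0\prec\dots\prec p_\ell$.

Suppose that some $w\in W$ has regular arcs to both $p_a$ and $p_b$, where
$1\le a<b$. Then $w\prec p_a\preceq p_{b-1}$, although $p_{b-1}$ is the
parent of $p_b$. This is impossible. So every vertex of $W$ sends at most
one regular arc into $q(v)$.

For $v\in U$, take a shortest path from $W$ to $v$, which exists by strong
connectivity. Let $v'$ be its first vertex, and let $Q_v$ be $Q_{v'}$
followed by this path. Then $q(v)\subseteq U\cup q(v')$.

Finally, a vertex $w\notin X$ lies in $W$. It sends at most $j$ regular arcs
and at most $f(w)-1$ other arcs into $X$.
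\end{proof}

\begin{definition}
For a walk $P$, let $S(P)$ be the set of heads of its arcs. A \emph{link} is
a walk $P$ of positive length with $\cl(S(P))\ne V$. A \emph{necklace} is a
closed walk written as a concatenation of links $P_1P_2\cdots P_t$.
\end{definition}

Every arc is a link, so necklaces exist. For a necklace put
$A_i=\cl(S(P_i))$. Choose a necklace $C=P_1\cdots P_t$ for which
$$(t,\ |A_1|,\ |A_2|,\ \dots,\ |A_t|)$$
is lexicographically least. Let $P_i$ go from $x_{i-1}$ to $x_i$, with
indices taken modulo $t$.

By Statement \ref{s3} and $(*)$,
$$\text{some vertex sees at least three of }A_1,\dots,A_t.\eqno(1)$$
In particular $t\ge3$.

Since $A_i$ is acyclic, the heads of the arcs of $P_i$ are distinct. We
order $S(P_i)$ along $P_i$, and the symbols $<$, $\le$ and the word
``earliest'' refer to this order. For $z\in S(P_i)$ put
$$A_i(z)=\cl\bigl(\{z'\in S(P_i): z'\le z\}\bigr).$$
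These proper closed sets grow with $z$, and $A_i(x_i)=A_i$. By Statement
\ref{s2}(a), every vertex of $A_i(z)$ has a path to $z$ inside $A_i(z)$.
This has two consequences.
\begin{itemize}
\item If $v$ sees $A_i(z)$, then there is a link from $v$ to $z$ with all
heads in $A_i(z)$. We call it an \emph{entrance} from $v$ to $z$.
\item If $z\ne x_i$, then $x_i\notin A_i(z)$, since otherwise $A_i$ would
contain a cycle. Hence $|A_i(z)|<|A_i|$.
\end{itemize}

By $(*)$ the set $Z=V(C)$ meets every core, and $|Z|\ge2$. Apply Statement
\ref{s4} to $Z$, and keep $U$, $Q_v$, $\rho(v)$ and $q(v)$ fixed for the rest
of the proof. We call $\rho(v)$ the \emph{root} of $v$; note that
$\rho(z)=z$ for $z\in Z$. For all $u,v\in V$ and $z\in Z$, the sets
$$U\cup q(v),\qquad U\cup q(u)\cup q(v),\qquad U\cup q(u)\cup\{z\}\eqno(2)$$
are closed, and they are proper because none of them contains $Z$. Put
$$V_i=\{v\in V:\rho(v)\in S(P_i)\},\qquad K_v=\cl(q(v)).$$
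The sets $V_1,\dots,V_t$ cover $V$ (they may overlap). Each $K_v$ is a
proper closed subset of $U\cup q(v)$.

\begin{definition}
A vertex $u$ \emph{leads to} $v$ if $u=v$ or $u$ sees $K_v$.
\end{definition}

If $u$ leads to $v$, there is a walk $T(u,v)$ from $\rho(u)$ to $v$ with all
heads in $U\cup q(u)\cup q(v)$. For $u=v$ it is $Q_u$. Otherwise we follow
$Q_u$, take an arc into $K_v$, go inside $K_v$ to $q(v)$, and finish along
$Q_v$. By (2), the walk $T(u,v)$ is a link unless it has length zero.

\begin{statement}\label{s5}
Let $1\le i\le t$, and let $u\in V_i$ lead to $v$. Then the following hold.

{\rm(a)} The vertex $v$ does not see $A_i(\rho(u))$.

{\rm(b)} The vertex $v$ sees no $A_j$ with $j\notin\{i,i+1,i+2\}$.

{\rm(c)} If $i\le t-1$, and $\rho(u)\ne x_i$ or $u=v$, then $v$ does not see
$A_{i+2}$.
\end{statement}

\begin{proof}
(a) Otherwise $T(u,v)$ and an entrance from $v$ to $\rho(u)$ form a necklace
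with at most two links.

(b) Suppose that $v$ sees $A_{i+r}$, where $3\le r\le t-1$. Replace the
$r+1\ge4$ links $P_i,\dots,P_{i+r}$ by the part of $P_i$ up to $\rho(u)$,
the walk $T(u,v)$, and an entrance from $v$ to $x_{i+r}$. The new necklace
has fewer than $t$ links.

(c) Suppose that $v$ sees $A_{i+2}$. We replace $P_i,P_{i+1},P_{i+2}$ by
three walks $P'_i,P'_{i+1},P'_{i+2}$. The last of them is an entrance from
$v$ to $x_{i+2}$. If $\rho(u)\ne x_i$, let $P'_i$ be the part of $P_i$ up to
$\rho(u)$, and let $P'_{i+1}=T(u,v)$. If $\rho(u)=x_i$, then $u=v$. In this
case let $P'_i$ be $P_i$ without its last arc, and let $P'_{i+1}$ be that
arc followed by $Q_u$. The heads of $P'_{i+1}$ then lie in
$U\cup q(u)\cup\{x_i\}$, which is one of the sets (2).

In both cases each new walk is a link or has length zero. By the minimality
of $t$, all three are links. In the new necklace $|A_i|$ has decreased,
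$|A_{i+2}|$ has not increased, and the only other entry that may have changed
is $|A_{i+1}|$. Since $i+1\le t$, this entry comes after $|A_i|$. So the new
necklace is lexicographically smaller than $C$, a contradiction.
\end{proof}

\begin{statement}\label{s6}
Let $1\le i\le t-1$ and $u\in V_i$. Then the following hold.

{\rm(a)} The vertex $u$ sees no $A_j$ with $j\notin\{i,i+1\}$.

{\rm(b)} If $u$ sees both $A_i$ and $K_v$, then $v$ sees no $A_j$ with
$j\notin\{i,i+1\}$.
\end{statement}

\begin{proof}
Part (a) is Statement \ref{s5}(b),(c) with $v=u$. In part (b), the vertex
$u$ sees $A_i=A_i(x_i)$, so Statement \ref{s5}(a) with $v=u$ gives
$\rho(u)\ne x_i$. Since $u$ leads to $v$, Statement \ref{s5}(b),(c) applies
again.
\end{proof}

Combining (1), Statement \ref{s6}(a) and Statement \ref{s5}(b), we obtain:
$$\text{some vertex of $V_t$ sees each of $A_t$, $A_1$ and $A_2$.}\eqno(3)$$

\section*{The second part.}

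We keep the assumption $(*)$ and the notation of the first part. When
Statement \ref{s5}(a) is applied to a single vertex, we mean the case $u=v$:
a vertex $u\in V_i$ does not see $A_i(z)$ for any $z\le\rho(u)$.

\begin{lemma}\label{l1}
The digraph $D$ has a removable closed walk.
\end{lemma}

\begin{remark}
By (3), the walk $C$ itself has a vertex that sees three of its sets. Such a
vertex allows us to bypass $P_1$. The bypass brings in a new set $K_v$, and
the difficulty is to make sure that $K_v$ does not become a third set for
some other vertex. For $t\ge4$ one bypass is enough. For $t=3$ we compare
two different reroutings.
\end{remark}

\begin{proof}[Proof of Lemma \ref{l1}]
We consider two cases.

\medskip
\noindent\textbf{1) $t\ge4$.}

Among the vertices of $V_t$ that see both $A_t$ and $A_2$, choose $v$ whose
root $c=\rho(v)$ is earliest on $P_t$. Such vertices exist by (3). Form a
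closed walk from $Q_v$, an entrance from $v$ to $x_2$, the links
$P_3,\dots,P_{t-1}$, and the part of $P_t$ up to $c$. It is covered by the
proper closed sets
$$K_v,\ \ A_2,\ \ A_3,\ \dots,\ A_{t-1},\ \ A_t(c).\eqno(4)$$
We check that every vertex $u$ sees at most two members of (4).

If $u\in V_1$, then by Statement \ref{s6}(a) it can see only $A_2$ and
$K_v$.

Let $u\in V_i$ with $2\le i\le t-1$. By Statement \ref{s6}(a), it can see
only $K_v$ and the members with indices $i$ and $i+1$. If it sees all three,
then by Statement \ref{s6}(b) the vertex $v$ sees no $A_j$ with
$j\notin\{i,i+1\}$. But $v$ sees $A_2$ and $A_t$, and
$\{2,t\}\not\subseteq\{i,i+1\}$ because $t\ge4$.

Let $u\in V_t$. By Statement \ref{s5}(b), it can see only $K_v$, $A_2$ and
$A_t(c)$. If it sees both $A_2$ and $A_t(c)$, then $\rho(u)\ge c$ by the
choice of $v$. This contradicts Statement \ref{s5}(a).

So the walk is removable by Statement \ref{s3}(b).

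\medskip
\noindent\textbf{2) $t=3$.}

By Statement \ref{s6}(a),
$$\text{no vertex of $V_1$ sees $A_3$, and no vertex of $V_2$ sees $A_1$.}\eqno(5)$$

For $a\in S(P_2)$, consider the vertices $u\in V_3$ that lead to some vertex
seeing $A_2(a)$. If there is such a vertex, let $\beta(a)\in S(P_3)$ be the
earliest of their roots. Otherwise $\beta(a)$ is undefined. If $a'\le a$ and
$\beta(a')$ is defined, then $\beta(a)$ is defined and
$\beta(a)\le\beta(a')$.

Call $a$ \emph{good} if $\beta(a)$ is defined and some vertex with root $a$
sees $A_3(\beta(a))$. The vertex $x_2$ is good. Indeed, $\beta(x_2)$ is
defined by (3). Moreover, $x_2$ is its own root and has an arc to the first
vertex of $S(P_3)$, which lies in every set $A_3(z)$.

Let $a$ be the earliest good vertex, and put $b=\beta(a)$.

\medskip
\noindent\textbf{2.1) No vertex sees both $A_2(a)$ and $A_3(b)$.}

Take $y_0$ with root $a$ that sees $A_3(b)$. Take $u_0$ with root $b$ that
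leads to a vertex $v_0$ seeing $A_2(a)$. Form a closed walk from $Q_{y_0}$,
an entrance from $y_0$ to $b$, the walk $T(u_0,v_0)$, and an entrance from
$v_0$ to $a$. It is covered by
$$A_2(a),\qquad A_3(b),\qquad X=U\cup q(y_0)\cup q(u_0)\cup q(v_0).$$
By Statement \ref{s4}, the set $X$ is disjoint from $Z$, and every
$w\notin X$ has at most $f(w)+2$ out-neighbors in it. So all three sets are
acyclic by Statement \ref{s2}(b). Every vertex $w$ sees at most one of the
first two sets, and is therefore the tail of at most
$$(f(w)+1)+(f(w)+2)=2f(w)+3$$
entering arcs. The walk is removable.

\medskip
\noindent\textbf{2.2) Some vertex $y$ sees both $A_2(a)$ and $A_3(b)$.}

By (5), $y\notin V_1$. If $y\in V_3$, then $\rho(y)\ge b$ by the definition
of $\beta(a)$, because $y$ leads to itself and sees $A_2(a)$. As $y$ also
sees $A_3(b)$, this contradicts Statement \ref{s5}(a). Hence $y\in V_2$. Put
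$a'=\rho(y)$. Since $y$ sees $A_2(a)$, Statement \ref{s5}(a) gives $a'<a$.

If $\beta(a')$ were defined, then $\beta(a')\ge b$, so $y$ would see
$A_3(\beta(a'))$ and $a'$ would be good. This contradicts the choice of $a$.
Therefore
$$\text{no vertex of $V_3$ leads to a vertex that sees $A_2(a')$.}\eqno(6)$$

Let $Y$ be the set of vertices of $V_2$ that see both $A_2(a')$ and $A_3$.
If $Y\ne\emptyset$, let $y^*$ be a vertex of $Y$ with the earliest root. By
Statement \ref{s5}(a), this root precedes $a'$. If $Y=\emptyset$, let
$y^*=y$. In both cases $y^*$ sees $A_3$, and $a^*=\rho(y^*)$ satisfies
$a^*\le a'$.

Form a closed walk from $P_1$, the part of $P_2$ up to $a^*$, the path
$Q_{y^*}$, and an entrance from $y^*$ to $x_3$. It is covered by the proper
closed sets
$$A_1,\qquad A_2(a^*),\qquad K_{y^*},\qquad A_3.\eqno(7)$$
We check that every vertex $u$ sees at most two members of (7).

Let $u\in V_1$. By (5) it does not see $A_3$. Since $y^*$ sees $A_3$,
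Statement \ref{s6}(b) shows that $u$ does not see both $A_1$ and $K_{y^*}$.
So $u$ sees at most two members.

Let $u\in V_2$. By (5) it does not see $A_1$. Suppose that it sees both
$A_2(a^*)$ and $A_3$. Then $u\in Y$, so $\rho(u)\ge a^*$ by the choice of
$y^*$. This contradicts Statement \ref{s5}(a). So again $u$ sees at most two
members.

Let $u\in V_3$. By (6) it does not see $A_2(a^*)\subseteq A_2(a')$. Suppose
that it sees $K_{y^*}$, so that it leads to $y^*$. If $Y\ne\emptyset$, then
$y^*$ sees $A_2(a')$, contrary to (6). If $Y=\emptyset$, then $y^*=y$ sees
$A_2(a)$, and so $\rho(u)\ge\beta(a)=b$. Now $u$ leads to $y$, and $y$ sees
$A_3(b)\subseteq A_3(\rho(u))$, contrary to Statement \ref{s5}(a). Thus $u$
can see only $A_1$ and $A_3$.

So the walk is removable by Statement \ref{s3}(b), and the lemma is proved.
\end{proof}

By Lemma \ref{l1} and Statement \ref{s3}(a), some closed walk is disjoint
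from a core. This contradicts $(*)$. Hence $D$ has a cycle and a core that
are disjoint. Theorem \ref{t2} now follows from Statement \ref{s1}, and
Theorem \ref{t1} follows with it. \qed

\section*{Bibliography}

\noindent [1] N.\,Alon, \textit{Disjoint directed cycles}, J. Combin. Theory
Ser. B 68 (1996), 167--178.

\smallskip\noindent [2] N.\,Alon, \textit{Splitting digraphs}, Combin.
Probab. Comput. 15 (2006), 933--937.

\smallskip\noindent [3] J.\,Bang-Jensen, T.\,M.\,Christiansen,
\textit{Degree constrained 2-partitions of semicomplete digraphs}, Theoret.
Comput. Sci. 746 (2018), 112--123.

\smallskip\noindent [4] M.\,Christoph, K.\,Petrova, R.\,Steiner, \textit{A
note on digraph splitting}, Combin. Probab. Comput. 34 (2025), 559--564.

\smallskip\noindent [5] M.\,Stiebitz, \textit{Decomposition of graphs and
digraphs}, KAM Series 95-309, Charles University, Prague, 1995, 56--59.

\smallskip\noindent [6] M.\,Stiebitz, \textit{Decomposing graphs under
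degree constraints}, J. Graph Theory 23 (1996), 321--324.

\smallskip\noindent [7] C.\,Thomassen, \textit{Disjoint cycles in digraphs},
Combinatorica 3 (1983), 393--396.

\smallskip\noindent [8] \textit{A linear bound for a digraph splitting
problem of Alon}, preprint, arXiv:2612.24977 (2026).

\end{document}
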